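\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,microtype}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Fa}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Cohomologically Trivial Automorphisms]{Cohomologically Trivial Automorphisms of Hypersurfaces with Ordinary Singularities}
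\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective hypersurface of dimension at least two and degree at least three over an algebraically closed field of any characteristic. Assume that $X$ is not a cone and that its singular points, of any number and multiplicity, are ordinary. We determine the kernel of the action of $\Aut(X)$ on the middle $\ell$-adic cohomology. It is trivial except for the Cayley cubic, the Kummer quartics, and one series of even-dimensional cubics in characteristic two. Examples show that ordinary singularities cannot be replaced by isolated ones, even when $\Aut(X)$ is finite. We give an application to Fano varieties of lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Torelli theorem produces an isomorphism of varieties from an isomorphism of their cohomology. The result can be unique only if cohomology detects automorphisms. This leads to the following problem.

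\begin{question}
For which projective varieties $X$ of dimension $n$ is the homomorphism
\begin{equation}\label{rho}
\Aut(X)\longrightarrow \GL\bigl(\Ho^n_{\text{\'et}}(X,\Ql)\bigr)
\end{equation}
injective?
\end{question}

Curves of genus at least two have this property \cite{DM}, while certain Enriques surfaces do not \cite{MN}. Pan \cite[Theorem 1.2]{Pan} proved injectivity for smooth cubic threefolds and fourfolds, and for those with exactly one node when the characteristic is not $2$ or $3$. Javanpeykar and Loughran \cite{JL} treated tame automorphisms of smooth hypersurfaces. Chen, Pan and Zhang \cite{CPZ} proved injectivity for smooth complete intersections in every characteristic, apart from quadrics, elliptic curves and intersections of two quadrics. For singular hypersurfaces of dimension at least two, the closest earlier result that we know is Pan's theorem on cubics with one node.

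A singular point of a hypersurface is \emph{ordinary} if its projectivized tangent cone is smooth. A \emph{node} is an ordinary point of multiplicity two. We answer the question for all hypersurfaces with ordinary singularities.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let $\ell\neq p$ be a prime. Let $X\subset\PP^{n+1}_k$ be a hypersurface of dimension $n\geq2$ and degree $d\geq3$. Suppose that $X$ is not a cone and that all its singular points are ordinary. Then the kernel $K$ of \eqref{rho} is trivial outside the following cases, where it is as stated.
\begin{enumerate}
\item $X$ is the cubic surface with four nodes (the Cayley cubic). Then $K\cong(\Z/2\Z)^2$.
\item $p\neq2$ and $X$ is a quartic surface with sixteen nodes (a Kummer quartic). Then $K\cong(\Z/2\Z)^4$.
\item $p=2$, $n$ is even, and in suitable coordinates $X$ is the closure of
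\[w^2=f(y_1,\ldots,y_n),\qquad \deg f=3.\]
Then $X$ has $2^n$ nodes, and $K$ is isomorphic to the group of translations of $\A^n$ that preserve the $1$-form $df$. This group is $(\Z/2\Z)^r$ with $0\leq r\leq n$, and $r=n$ occurs for every even $n$.
\end{enumerate}
\end{theorem}

In particular, \eqref{rho} is injective for every nodal cubic threefold in every characteristic. It is injective for every nodal cubic fourfold, except for some with sixteen nodes in characteristic two. The surfaces in (i) and (ii) are classical; the content of the theorem is that the list is complete.

Cones and quadrics have to be excluded, because they carry nontrivial actions of connected groups. One might hope that the theorem extends to all hypersurfaces with isolated singularities and finite automorphism group. This is false.

\begin{prop}\label{counter}
For every $n\geq3$ there is a complex cubic hypersurface of dimension $n$ whose singular locus consists of four double points, whose automorphism group is finite, and for which \eqref{rho} is not injective. For $n=3$ the four points have type $A_2$.
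\end{prop}

We do not classify the kernels that occur for non-ordinary singularities. Pan's theorem also concerns the Fano variety $\Fa(X)$ of lines on a cubic $X$, and for this we obtain the following.

\begin{cor}\label{fano}
Suppose that $p\neq3$. Let $X$ be a smooth or nodal cubic of dimension $n\geq3$ which is not as in Theorem \ref{main}(iii). The group of automorphisms of $\Fa(X)$ that are linear in the Pl\"ucker embedding acts faithfully on $\Ho^{n-2}_{\text{\'et}}(\Fa(X),\Ql)$.
\end{cor}

For a smooth cubic threefold this group is all of $\Aut(\Fa(X))$. So the assumption $p\neq2$ in Pan's theorem on Fano surfaces can be removed.

The proofs in \cite{Pan} and \cite{CPZ} lift automorphisms of smooth varieties to characteristic zero. We instead compare the Lefschetz number of an automorphism with the Euler characteristic, as is done for smooth hypersurfaces and tame automorphisms in \cite{JL}. To allow singular points and wild automorphisms we use the logarithmic trace formula of Kato and Saito \cite{KS}.

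The paper is organized as follows. In Section 2 we bound the number of singular points and show that $K$ fixes many of them. In Section 3 we compute Lefschetz numbers. In Section 4 we reduce the nodal case to even-dimensional quartics and cubics with very many nodes. These are treated in Sections 5 and 6. Section 7 deals with points of higher multiplicity and completes the proof of Theorem \ref{main}. Corollary \ref{fano} and Proposition \ref{counter} are proved in Section 8.

\section{Singular Points and Cohomology}

In Sections 2--7, $X$ satisfies the hypotheses of Theorem \ref{main}. Put
\[N=n+2,\qquad e=d-1.\]
Write $X=\{F=0\}\subset P=\PP(V)$ with $\dim V=N$. Points of $P$ are lines in $V$, the hyperplane class is $H$, and $U=P\setminus X$. The singular locus $\Sigma$ is finite, so $X$ is normal and irreducible. We write $\mu_x$ for the multiplicity of $x\in\Sigma$ and $\delta$ for the number of nodes. Since $X$ is not a cone, $\mu_x\leq e$.

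For a finite set $S\subset P$, let $P_S$ be the blow-up of $P$ along $S$ and let $X_S$ be the strict transform of $X$. For $x\in S\cap\Sigma$, the exceptional divisor $E_x=\PP(V/x)$ meets $X_S$ in the projectivized tangent cone $Q_x$. Put $E_x^\circ=E_x\setminus Q_x$. Cohomology is \'etale cohomology with coefficients in $\Ql$ unless indicated, and Tate twists are omitted.

\begin{lemm}\label{linear}
The group $K$ is contained in the group $\Aut_L(X)$ of linear automorphisms. The map $\Ho^i(P)\to\Ho^i(X)$ is bijective for $i\leq2n$, $i\neq n,n+1$.
\end{lemm}

\begin{proof}
By \cite[Corollary 7.2.3]{CeS}, $\Pic(X)$ is torsion-free, and it is generated by $\OO(1)$ if $n\geq3$. If $n=2$ and $g\in K$, then $g^*\OO(1)\otimes\OO(-1)$ is numerically trivial. It is therefore torsion, because $\Ho^1(X,\OO_X)=0$. Thus $K$ preserves $\OO(1)$ in all cases, which gives the first assertion.

For $i<n$ the second assertion follows from Artin vanishing on $U$. Let $Y$ be a smooth hyperplane section of $X$. As $X\setminus Y$ is affine, the Gysin map $\Ho^{i-2}(Y)\to\Ho^i(X)$ is surjective for $i>n$. For $i\geq n+2$ its source comes from $P$.
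\end{proof}

We always represent an element of $\Aut_L(X)$ by some $g\in\GL(V)$ with $F\circ g=F$. This $g$ is unique up to a $d$-th root of unity.

\begin{lemm}\label{bezout}
Let $\Lambda\subset P$ be a linear subspace of dimension $m-1$.
\begin{enumerate}
\item If $\Lambda\not\subset X$ and $m\geq2$, then
$\sum_{x\in\Sigma\cap\Lambda}\mu_x(\mu_x-1)^{m-2}\leq de^{m-2}$.
\item In every case $\#(\Sigma\cap\Lambda)\leq e^{m-1}$.
\item If $\Lambda\subset X$, then $2m\leq N+1$.
\end{enumerate}
\end{lemm}

\begin{proof}
The partial derivatives of $F$ have finitely many common zeros on $X$, and they vanish to order at least $\mu_x-1$ at $x$. In (i), apply B\'ezout's theorem on $\Lambda$ to $F$ and $m-2$ general linear combinations of them. This also proves (ii) for $\Lambda\not\subset X$, since $d\leq2e$. If $\Lambda\subset X$, use $m-1$ general combinations instead. In that case the derivatives along $\Lambda$ vanish on $\Lambda$, and the other $N-m$ have finitely many common zeros there. Hence $N-m\geq m-1$.
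\end{proof}

\begin{lemm}\label{twopoints}
Let $S\subset\Sigma$ consist of one point, or of two points of the same multiplicity. Then the boundary map
\[\bigoplus_{x\in S}\Ho^n_c(E_x^\circ)\longrightarrow\Ho^{n+1}_c(U)\]
is injective.
\end{lemm}

\begin{proof}
The variety $U_S=P_S\setminus X_S$ is the union of $U$ and the $E_x^\circ$, so it suffices to show that $\Ho^n_c(U_S)=0$. Let $\mu<d$ be the common multiplicity. If $S=\{x\}$, then $X_S\sim dH-\mu E_x$ is ample and $U_S$ is smooth and affine, so we are done. Let $S=\{x,y\}$, and let $L\subset P_S$ be the strict transform of the line $\overline{xy}$.

Suppose that $2\mu\leq d$. The class
\[X_S\sim(d-2\mu)H+\mu(H-E_x)+\mu(H-E_y)\]
is base point free and contracts at most the curve $L$. Hence $U_S$ is proper over an affine variety of dimension $n+1$, with at most one fibre that is not finite, and that fibre is a curve. The Leray spectral sequence gives $\Ho^{n+2}(U_S)=0$. Now use Poincar\'e duality.

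Suppose that $2\mu>d$. Choose coordinates $(x_0,x_1,z_1,\ldots,z_n)$ in which $x$ and $y$ are the first two coordinate points. Then
\[F=\sum_{i,j\leq d-\mu}x_0^ix_1^jG_{ij}(z),\qquad \deg G_{ij}=d-i-j\geq2\mu-d.\]
Thus $L\subset X_S$. Since $X$ is not singular along $\overline{xy}$, we must have $2\mu=d+1$, and $G=G_{d-\mu,d-\mu}$ is a nonzero linear form.

Let $P^+$ be the fibre product, over the space $\PP^{n-1}$ with coordinates $z$, of the blow-up of $\PP(V/x)$ at $y$ and the blow-up of $\PP(V/y)$ at $x$. It is a $\PP^1\times\PP^1$-bundle with fibre coordinates $x_0,x_1$. If $\Pi\cong\PP^{n-1}$ is the section $x_0=x_1=\infty$, then $P^+\setminus\Pi=P_S\setminus L$. Let $H_0,H_1,H_2$ be the hyperplane classes of $\PP(V/y)$, $\PP(V/x)$ and $\PP^{n-1}$. The closure $X^+$ of $X_S\setminus L$ has the ample class $(d-\mu)(H_0+H_1)+H_2$, and it meets $\Pi$ in $\{G=0\}$. So $U_S$ is the complement of a closed subvariety $\A^{n-1}$ in the smooth affine variety $U^+=P^+\setminus X^+$. In the exact sequence
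\[\Ho^{n-1}_c(\A^{n-1})\to\Ho^n_c(U_S)\to\Ho^n_c(U^+)\]
both outer terms vanish, because $n\geq2$.
\end{proof}

\begin{prop}\label{fixed}
Let $x\in\Sigma$, and suppose that $\mu_x\geq3$ or that $n$ is odd. Then every $g\in K$ fixes $x$ and acts trivially on $\Ho^{n-1}(Q_x)$.
\end{prop}

\begin{proof}
The group $\Ho^{n+1}_c(U)$ is a quotient of $\Ho^n(X)$, so $g$ acts trivially on it. The group $\Ho^n_c(E_x^\circ)$ is the primitive part of $\Ho^{n-1}(Q_x)$, and it is nonzero under our assumption. The boundary maps $\partial_x$ of Lemma \ref{twopoints} satisfy
\[\partial_x\circ g^*=g^*\circ\partial_{gx}=\partial_{gx}.\]
The lemma for $S=\{x,gx\}$ gives $gx=x$. The lemma for $S=\{x\}$ then gives $g^*=1$ on $\Ho^n_c(E_x^\circ)$.
\end{proof}

\section{Lefschetz Numbers}

Put $a_m=(e^m-(-1)^m)/d$. Then $a_0=0$, $a_1=1$, $a_2=e-1$, and
\begin{equation}\label{am}
a_m+a_{m-1}=e^{m-1},\qquad a_{m+2}-a_m=(e-1)e^m .
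\end{equation}
Let $g\in\GL(V)$ satisfy $F\circ g=F$. We want to compute
\[T(g)=(-1)^{N-1}\sum_i(-1)^i\,\Tr\bigl(g,\Ho^i_c(U)\bigr).\]
For a pair $j=(\zeta,h)$ with $\zeta\in k^*$ and $h\geq1$, set
\[V_j=\ker(g-\zeta)\cap(g-\zeta)^{h-1}V,\qquad m_j=\dim V_j .\]
Thus $m_j$ counts the Jordan blocks with eigenvalue $\zeta$ and size at least $h$. We call $j$ an \emph{index} if $m_j>0$. We have $\sum_jm_j=N$, and the number of indices is the degree of the minimal polynomial of $g$.

Let $q$ be the largest power of $p$ dividing $d$, with $q=1$ if $p=0$. Let $J$ be the set of indices $(\zeta,h)$ with $\zeta^d=1$ and $h\leq q$. It has at most $d$ elements. A fixed point of $g$ has \emph{type} $(\zeta,h)$ if it lies in $V_{(\zeta,h)}$ but not in $V_{(\zeta,h+1)}$. Put
\[\delta_j=\sum_{x\in\Sigma\text{ of type }j}(\mu_x-1)^{m_j-1},\qquad
\tau_j=(-1)^{N-m_j}(a_{m_j}-\delta_j).\]
If $X$ is nodal, then $\delta_j$ is the number of nodes of type $j$.

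\begin{theorem}\label{trace}
We have $T(g)=\sum_{j\in J}\tau_j$. In particular,
\[T(1)=a_N-\sum_{x\in\Sigma}(\mu_x-1)^{n+1}.\]
\end{theorem}

We recall the formula of Kato and Saito. Let $M$ be a smooth projective variety and $D\subset M$ a divisor with simple normal crossings. Let $\sigma$ be an automorphism of $(M,D)$ such that each component of $D$ is either stable or disjoint from its image. The \emph{log fixed part} $W$ is the subscheme of the fixed scheme $M^\sigma$ on which $\sigma^*t/t=1$ for the local equations $t$ of the components of $D$ \cite[\S1.2]{KS}. Then
\begin{equation}\label{KS}
\sum_i(-1)^i\,\Tr\bigl(\sigma,\Ho^i_c(M\setminus D)\bigr)=\int c\bigl(T_M(-\log D)\bigr)\cap s(W,M).
\end{equation}
Indeed, the closure of the graph of $\sigma$ in the log blow-up of $M\times M$ is isomorphic to $M$. It meets the proper transforms of $D\times M$ and $M\times D$ in the same set, namely the union of the non-stable components. So by \cite[Theorem 2.3.4]{KS} the left side of \eqref{KS} is its intersection number with the log diagonal. The log diagonal has normal bundle $T_M(-\log D)$, and \cite[Proposition 6.1(a)]{Ful} gives the right side.

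\begin{proof}[Proof of Theorem \ref{trace}]
\emph{Step 1: reduction to a Segre class.}
Let $S$ be any finite set of fixed points of $g$. A point of $P_S$ determines a line $L\subset V$ and lines $L_x\subset V/x$ for $x\in S$. Let $z$ be the coordinate on $\A^1$. Define $W_S\subset P_S\times\A^1$ by $z^d=1$ and by the vanishing of $g-z$ on $L$ and on all the $L_x$. Away from $E_x$ the condition on $L_x$ is redundant. Put $\TT_S=T_{P_S}(-\log\sum_{x\in S}E_x)$. For integers $a$ and $b=(b_x)_{x\in S}$, define
\[\Phi(S;a,b)=\int\frac{c(\TT_S)}{1+aH-\sum b_xE_x}\cap s(W_S,P_S\times\A^1).\]
This depends on $(V,g)$ and $d$, but not on $F$. For $S=\emptyset$ we denote it by $\Phi_V(a)$.

Apply \eqref{KS} to $M=P_\Sigma$ and $D=X_\Sigma+\sum E_x$. The log fixed part misses the non-stable $E_x$, so we may work on $P_S$ with $S=\Sigma^g$. On the fixed scheme, $g$ acts on $L$ and $L_x$ by invertible functions $\zeta$ and $\zeta_x$. Near $E_x$, a local equation of $E_x$ is $t=\lambda'/\lambda$, where $\lambda$ and $\lambda'$ are linear forms that do not vanish on $L$ and $L_x$ respectively. On the fixed scheme, $g^*t/t=\zeta_x/\zeta$, and the corresponding ratio for $F/\lambda^d$ is $\zeta^{-d}$. So the log fixed part is given by $\zeta_x=\zeta$ and $\zeta^d=1$. It is the isomorphic image of $W_S$.

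Its Segre classes in $P_S$ and in $P_S\times\A^1$ agree by \cite[Example 4.2.6]{Ful}. Moreover $c(T_{P_S}(-\log D))=c(\TT_S)/(1+X_S)$. Therefore
\begin{equation}\label{step1}
(-1)^{N-1}T(g)=\Phi\bigl(\Sigma^g;d,(\mu_x)\bigr).
\end{equation}

\emph{Step 2: the case $S=\emptyset$.} We claim that
\begin{equation}\label{step2}
\Phi_V(a)=\sum_{j\in J}\ \sum_{i=1}^{m_j}(1-a)^{i-1}.
\end{equation}
Let $f_1,\ldots,f_N\in k[z]$ be the invariant factors of $g$, ordered so that $f_{i+1}\mid f_i$. Put $\varphi_i=\gcd(f_i,z^d-1)$. Then $\deg\varphi_i=\#\{j\in J:m_j\geq i\}$. By the Smith normal form of $g-z$, an automorphism of $P\times\A^1$ over $\A^1$ carries $W_\emptyset$ to the subscheme defined by $\varphi_i(z)y_i=0$ for $1\leq i\leq N$.

The blow-up $B$ of this subscheme is the closure of the graph $y'=(\varphi_iy_i)_i$ in $P\times P\times\A^1$. Its exceptional divisor $D$ has class $H-H'$, where $H'$ is the second hyperplane class. On $B$ we have
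\[y'_ry_s=(\varphi_r/\varphi_s)\,y_ry'_s\qquad(r<s).\]
Consider the $N-1$ equations $y_1=\cdots=y_{i-1}=y'_{i+1}=\cdots=y'_N=0$ on $B$. The displayed relations force first $y'$, and then $y$, to be the $i$-th coordinate point. So these equations cut out one section over $\A^1$, transversally for general $z$. The divisor $D$ restricts to $\{\varphi_i=0\}$ on this section. Hence
\[D\cdot H^{i-1}H'^{\,N-i}=\deg\varphi_i .\]
Now
\[\Phi_V(a)=\int_D\frac{(1+H)^N}{(1+aH)(1+H-H')}.\]
The coefficient of $H^{i-1}H'^{\,N-i}$ in the integrand is the coefficient of $H^{i-1}$ in $(1+H)^{i-1}/(1+aH)$, which is $(1-a)^{i-1}$. This proves \eqref{step2}.

\emph{Step 3: the contribution of a point is local.}
Let $x\in S$ and $S'=S\setminus\{x\}$. Blow up $P_S\times\A^1$ so that the preimages of $W_S$ and $W_{S'}$ become Cartier divisors $D$ and $D'$, using the product of their ideals. These divisors are proper over $k$, and they agree away from the preimage of $x$. We have $\TT_S=\TT_{S'}(-E_x)$, with pull-backs omitted. With $A=aH-\sum_{y\in S'}b_yE_y$, birational invariance of Segre classes gives
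\[\Phi(S;a,b)-\Phi(S';a,b)=\int\frac{c(\TT_{S'}(-E_x))}{1+A-b_xE_x}\,\frac{D}{1+D}-\int\frac{c(\TT_{S'})}{1+A}\,\frac{D'}{1+D'}.\]
This is a sum of intersection numbers, each containing a factor $D-D'$ or $E_x\cdot D'$. Both are supported over $x$. So the sum can be computed over a neighbourhood of $x$ in $P$, on which $\TT_{S'}$ and $A$ are trivial. It is therefore independent of $S'$, of $a$, and of the $b_y$ with $y\neq x$. Taking $S'=\emptyset$ and $a=b_x$, we find that it equals
\begin{equation}\label{step3}
\Phi(\{x\};b_x,b_x)-\Phi_V(b_x).
\end{equation}

\emph{Step 4: the case of one point.} We claim that
\begin{equation}\label{step4}
\Phi(\{x\};b,b)=\Phi_{V/x}(b).
\end{equation}
Let $\rho:P_{\{x\}}\to\PP(V/x)$ be the projection, and use the same letter for its base changes. It is a $\PP^1$-bundle. The hyperplane class of the base pulls back to $H-E_x$, and $c(\TT_{\{x\}})=(1+H)\rho^*c(T_{\PP(V/x)})$. Let $W'$ be the scheme $W_\emptyset$ attached to $V/x$. It suffices to show that
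\[\rho_*\bigl((1+H)\cap s(W_{\{x\}})\bigr)=s(W').\]

Choose a linear form $\lambda$ that does not vanish on $x$. Inside $\rho^{-1}(W')$, the scheme $W_{\{x\}}$ is cut out by the section $\psi=\lambda\circ(g-z)$ of $\OO(H)$. Locally on the base, $\psi$ has two coefficients. Blow up $\PP(V/x)\times\A^1$ so that $W'$ becomes a Cartier divisor $D$, and the subscheme of $W'$ on which both coefficients vanish becomes a Cartier divisor $C\leq D$.

On the pulled-back $\PP^1$-bundle, the preimage of $W_{\{x\}}$ consists of $\rho^{-1}(C)$ and a residual scheme $R$. The latter maps isomorphically onto $D-C$, and it is the complete intersection of divisors of classes $H-C$ and $D-C$. By the residual formula \cite[Proposition 9.2]{Ful}, the Segre class of the preimage is
\[\frac{C}{1+C}+\frac{[R]}{(1+C)(1+H)(1+D)}.\]
Multiplying by $1+H$ and pushing forward, we get
\[\frac{C}{1+C}+\frac{D-C}{(1+C)(1+D)}=\frac{D}{1+D}.\]
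This proves \eqref{step4}.

\emph{Conclusion.} If $x$ has type $j$, then passing from $V$ to $V/x$ lowers $m_j$ by one and leaves the other $m_{j'}$ unchanged. By \eqref{step2} and \eqref{step4}, the contribution \eqref{step3} of $x\in\Sigma^g$ is $-(1-\mu_x)^{m_j-1}$ if $j\in J$, and zero otherwise. Since $\sum_{i=1}^m(1-d)^{i-1}=(-1)^{m-1}a_m$, the theorem follows from \eqref{step1}.
\end{proof}

\begin{cor}\label{key}
If $g\in K$, then
\begin{equation}\label{ineq}
a_N-\sum_{x\in\Sigma}(\mu_x-1)^{n+1}\leq\sum_{j\in J}\tau_j .
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{linear}, $T(g)-T(1)=\Tr(1-g,\Ho^{n+1}(X))$. The identity component of $\Aut_L(X)$ acts trivially on cohomology, so the eigenvalues of $g$ are roots of unity. The trace is an integer by Theorem \ref{trace}, hence it is nonnegative.
\end{proof}

If $g$ is not scalar, then $m_j\leq N-1$ for all $j$. If $m_j=N-1$, then $j=(\zeta,1)$ and $\PP(V_j)$ is a hyperplane, on which $F$ is nonzero. So $\zeta^d=1$ and $j\in J$. We use this below without comment.

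\section{Nodal Hypersurfaces}

In Sections 4--6 all singular points of $X$ are nodes, so the left side of \eqref{ineq} is $a_N-\delta$. Lemma \ref{bezout} gives
\begin{equation}\label{nodes}
\delta\leq\tfrac12de^n,\qquad \delta_j\leq e^{m_j-1},\qquad \delta_j\leq\tfrac12de^{n-1}\ \text{ if }m_j=N-1.
\end{equation}
We also use an elementary fact. Let $\phi$ be convex and nondecreasing on the nonnegative integers, with $\phi(0)=0$. If $0\leq r\leq M$, $u_j\leq M$ and $\sum u_j\leq M+r$, then $\sum\phi(u_j)\leq\phi(M)+\phi(r)$.

\begin{prop}\label{odd}
If $n$ is odd, then $K$ is trivial.
\end{prop}

\begin{proof}
Let $g\in K$ be nontrivial. It fixes every node by Proposition \ref{fixed}, so $\delta$ is the sum of the $\delta_j$ over all indices. Thus \eqref{ineq} reads $a_N\leq\sum_jc_j$, where
\[c_j=\begin{cases}\delta_j& \text{if } j\notin J,\\ a_{m_j}& \text{if } j\in J\text{ and } m_j\text{ is odd},\\ 2\delta_j-a_{m_j}& \text{if } j\in J\text{ and } m_j\text{ is even}.\end{cases}\]
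In each case $c_j\leq2e^{m_j-1}-1$.

If some $m_j$ equals $N-1$, then \eqref{nodes} gives $a_N\leq de^{n-1}-a_{N-1}+1$. By \eqref{am} this says $e^{n-1}(e^2-e-1)\leq1$, which is false.

Otherwise all $m_j$ are at most $N-2$, and there are at least two indices. Convexity gives $a_N\leq2e^{N-3}+2e-2$. But $N\geq5$, so
\[a_N=(e-1)e^{N-2}+a_{N-2}\geq2e^{N-3}+(e^2-e+1)>2e^{N-3}+2e-2.\qedhere\]
\end{proof}

\begin{prop}\label{even}
If $n$ is even and $K$ is nontrivial, then $\delta\geq(d-2)(e^n-1)$ and $d\leq4$.
\end{prop}

\begin{proof}
Let $g\in K$ be nontrivial. If $m_j$ is even, then $\tau_j\leq a_{m_j}$. If $m_j$ is odd, then $\tau_j\leq e^{m_j-1}-a_{m_j}=a_{m_j-1}$. So
\begin{equation}\label{tau}
\tau_j\leq a_{2\lfloor m_j/2\rfloor}.
\end{equation}
The function $u\mapsto a_{2u}$ is convex by \eqref{am}, so $\sum_{j\in J}\tau_j\leq a_{N-2}+a_2$. Hence \eqref{ineq} gives
\[\delta\geq a_N-a_{N-2}-a_2=(d-2)(e^n-1).\]
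Comparing with \eqref{nodes}, we get $(d-4)e^n\leq2(d-2)$. This fails for $d\geq5$.
\end{proof}

These two propositions recover the injectivity of \eqref{rho} for smooth $X$, which is contained in \cite{CPZ}. We refer to this as \emph{the smooth case}.

\section{Quartics}

In this section $d=4$ and $n$ is even. If $K$ is nontrivial, then $\delta\geq2\cdot3^n-2$ by Proposition \ref{even}.

\begin{lemm}\label{q1}
If $p\neq2$ and $\delta\geq2\cdot3^n-2$, then $n=2$ and $\delta=16$.
\end{lemm}

\begin{proof}
The partial derivatives of $F$ define a base point free linear system on $X_\Sigma$, of class $M=3H-\sum Q_x$. The associated morphism is the Gauss map $\gamma$. We have
\[M^n=4\cdot3^n-2\delta\leq4,\qquad M^{n-1}\cdot Q_x=2,\qquad M^{n-1}\cdot H=4\cdot3^{n-1}.\]
Place a node $x$ at $(1:0:\cdots:0)$ and write $F=x_0^2F_2+x_0F_3+F_4$. The cubic $\partial_0F$ is nonzero, and $x_0\partial_0F-2F$ vanishes to order at least three at $x$. So $M-2Q_x$ is effective, and $M^n\geq4$. Therefore $M^n=4$ and $\delta=2\cdot3^n-2$.

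It follows that $\gamma$ is generically finite onto a hypersurface $\{G=0\}$, with $\deg\gamma\cdot\deg G=4$. As $p\neq2$, the map $\gamma$ is separable. On the cone over $X$ we have $v\cdot\nabla F=0$ and $dv\cdot\nabla F=0$, hence $v\cdot d(\nabla F)=0$. By separability, $\nabla G(\nabla F(v))$ is a nonzero multiple of $v$ at a general point. Thus $(\deg G-1)M-H$ is linearly equivalent to an effective divisor. Intersecting with $M^{n-1}$ gives $4\cdot3^{n-1}\leq12$, so $n=2$.
\end{proof}

\begin{lemm}\label{q2}
If $p=2$, then $\delta<2\cdot3^n-2$.
\end{lemm}

\begin{proof}
A normal quartic surface in characteristic two has at most $14$ singular points \cite{CS}. So let $n\geq4$.

Since $p\mid d$, the differential $dF$ is a section of $\Omega_P(4)$. Let $Z$ be its zero scheme. On an affine chart containing all the nodes, $Z$ is defined by $n+1$ cubics. At a node, the Hessian is an alternating matrix of size $n+1$ and rank $n$. So near a node $Z$ is either a smooth curve or an isolated point of length at least two.

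Let $\delta'$ nodes be of the second kind. Let $\Gamma$ be the union of the curves in $Z$ through the other nodes, and put $\beta=\deg\Gamma$. The form $F$ vanishes on no component of $\Gamma$, because $\Sigma$ is finite. So $\Gamma$ contains at most $2\beta$ nodes. The refined B\'ezout theorem \cite[Theorem 12.2]{Ful}, applied to the $n+1$ cubics, gives $2\delta'+3\beta\leq3^{n+1}$. Hence
\[2\delta\leq2\delta'+4\beta\leq3^{n+1}+\beta.\]

At a general point of any component of $\Gamma$, the kernel of the Hessian is the tangent line to $\Gamma$. The Hessian is symmetric, so it is nondegenerate on every complement of that line. A general hyperplane $\Lambda\cong\PP^n$ therefore meets $\Gamma$ in $\beta$ isolated zeros of the section $d(F|_\Lambda)$ of $\Omega_\Lambda(4)$. This bundle is globally generated, so by the same theorem
\[\beta\leq\int c_n(\Omega_\Lambda(4))=\tfrac14(3^{n+1}+1).\]
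Thus $2\delta\leq\frac14(15\cdot3^n+1)$, which is less than $4\cdot3^n-4$ for $n\geq4$.
\end{proof}

\begin{prop}\label{quartic}
For a nodal quartic of even dimension, $K$ is nontrivial exactly in case (ii) of Theorem \ref{main}, and then $K\cong(\Z/2\Z)^4$.
\end{prop}

\begin{proof}
By Lemmas \ref{q1} and \ref{q2}, it remains to compute $K$ in case (ii). Such a surface is the quotient $A/{\pm1}$ of an abelian surface; see \cite{GD}. Its minimal resolution is a K3 surface, whose Picard group is torsion-free. So the double cover branched along the sixteen exceptional curves is unique, and every automorphism of $X$ lifts to $A$.

A lift has the form $y\mapsto\alpha(y)+t$, where $\alpha$ is a group automorphism and $t\in A[2]$. It acts on $\Ho^2(X)=\bigwedge^2\Ho^1(A)$ by $\bigwedge^2\alpha^*$. This is the identity exactly when $\alpha=\pm1$. Hence $K\cong A[2]$.
\end{proof}

\section{Cubics}

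In this section $d=3$ and $n$ is even. We first bound $\delta$. Over $\C$ the bound in the next lemma is due to Bruce \cite{Bruce}; we need the cohomology group behind it. We use that an automorphism of finite order prime to $p$ has Lefschetz number, on cohomology with compact support, equal to the Euler characteristic of its fixed locus \cite[Theorem 3.2]{DL}.

\begin{lemm}\label{c1}
Suppose that $p\neq2$. Let $\Lambda=\{\lambda=0\}$ be a hyperplane that misses $\Sigma$ and is transverse to $X$. Put $\widetilde U=P_\Sigma\setminus(X_\Sigma\cup\Lambda)$, and let $\LL$ be the rank one local system on $\widetilde U$ defined by the double cover $\sqrt{F/\lambda^3}$. Then $\Ho^i_c(\widetilde U,\LL)=0$ for $i\neq n+1$, and
\[\dim\Ho^{n+1}_c(\widetilde U,\LL)=2^{n+1}-2\delta.\]
In particular, $\delta\leq2^n$.
\end{lemm}

\begin{proof}
The double cover is unramified along the $E_x$. It is tamely ramified along both components of the normal crossings divisor $X_\Sigma\cup\Lambda$. For the inclusion $\iota:\widetilde U\to P_\Sigma$ we therefore have $\iota_!\LL=R\iota_*\LL$. In particular $\Ho^i_c(\widetilde U,\LL)=\Ho^i(\widetilde U,\LL)$.

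This group is also the cohomology of $\iota_!\LL$ on $P_\Sigma\setminus\Lambda$. Push forward to $P\setminus\Lambda=\A^{n+1}$. The higher direct images are supported at the nodes. Their stalks are $\Ho^i(E_x,\iota_!\LL)=\Ho^i(E_x^\circ,\LL)$, which vanish for $i>n$ because $E_x^\circ$ is affine. Artin vanishing on $\A^{n+1}$ now gives $\Ho^i(\widetilde U,\LL)=0$ for $i>n+1$. Duality gives the vanishing for $i<n+1$.

Finally $\chi(E_x^\circ)=1$, and Theorem \ref{trace} gives
\[\chi(\widetilde U,\LL)=\chi(U)-\chi(U\cap\Lambda)+\delta=-(a_N-\delta)-a_{N-1}+\delta=2\delta-2^{n+1}.\qedhere\]
\end{proof}

\begin{lemm}\label{c2}
Suppose that $p=2$. Then $\delta\leq2^n$. If equality holds, $X$ is as in Theorem \ref{main}(iii).
\end{lemm}

\begin{proof}
By Euler's identity, the scheme $Z$ defined by the partial derivatives of $F$ is supported on $\Sigma$. It has length at least two at every node, since the Hessian there is alternating of odd size. It lies in the complete intersection of $n+1$ general combinations of the partial derivatives, which has length $2^{n+1}$. So $\delta\leq2^n$.

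If equality holds, $Z$ equals this complete intersection, whose ideal is saturated. So the $n+2$ partial derivatives are linearly dependent. In suitable coordinates $\partial F/\partial w=0$, that is, $F=w^2z+G$, where $z$ is linear and neither $z$ nor $G$ involves $w$. We have $z\neq0$ because $X$ is not a cone. Set $z=1$.
\end{proof}

\begin{lemm}\label{c3}
If $K$ is nontrivial, then $\delta=2^n$. Moreover, every nontrivial element of $K$ is represented by some $g$ with the following properties: $g-1$ has rank two, no node has type $(1,1)$, and $m_j=\delta_j=1$ for every $j\in J$ other than $(1,1)$.
\end{lemm}

\begin{proof}
Lemmas \ref{c1} and \ref{c2} and inequality \eqref{ineq} give
\begin{equation}\label{cubineq}
\sum_{j\in J}\tau_j\geq a_N-\delta\geq a_N-2^n=a_{N-2}=4a_{N-4}+1.
\end{equation}
If $m_j\leq N-3$ for all $j\in J$, the sum is at most $3a_{N-4}$ by \eqref{tau}, since $\#J\leq3$. If some $m_j$ equals $N-1$, then \eqref{nodes} and \eqref{tau} bound the sum by $3\cdot2^{N-4}-a_{N-1}=a_{N-4}$. Both bounds contradict \eqref{cubineq}. So the largest $m_j$ with $j\in J$ is $N-2$. After multiplying $g$ by a cube root of unity, we may assume that it is attained at $j=(1,1)$.

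Suppose that another $j\in J$ has $m_j=2$. Then there are exactly two indices, both in $J$. So $g^3=1$, and the minimal polynomial of $g$ is quadratic. Every orbit of $g$ is then a point or three collinear points. A line contains at most two nodes by Lemma \ref{bezout}, so all nodes are fixed. This gives $\sum_{j\in J}\tau_j=a_{N-2}+1-\delta<a_N-\delta$, a contradiction.

Hence all other $j\in J$ have $m_j=1$ and $\tau_j=\delta_j-1\leq0$, while $\tau_{(1,1)}=a_{N-2}-\delta_{(1,1)}$. So equality holds throughout \eqref{cubineq}, and the lemma follows.
\end{proof}

\begin{prop}\label{cubicodd}
If $p\neq2$ and $n\geq4$, then $K$ is trivial.
\end{prop}

\begin{proof}
Let $g$ be as in Lemma \ref{c3}, and consider the line $\Lambda_0=\PP((g-1)V)$. Every fixed node lies on $\Lambda_0$, so $g$ fixes at most two of the $2^n$ nodes. The identity component of the algebraic group $K$ fixes all nodes, so it is trivial. Thus $K$ is finite, and we may assume that $g$ has prime order $r$ in $K$. Since $1$ is an eigenvalue of $g$, we have $g^r=1$ in $\GL(V)$.

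The orbit of a node off $\Lambda_0$ lies in a plane through $\Lambda_0$. A plane contains at most four nodes, so $r\leq3$. If $r=3$, all indices belong to $J$, and Lemma \ref{c3} shows that exactly two nodes are fixed. This contradicts $2^n\equiv1\pmod3$.

So $r=2$. Choose coordinates $u=(u_1,u_2)$ and $y=(y_1,\ldots,y_n)$ with $g(u,y)=(-u,y)$. Then $\Lambda_0=\{y=0\}$ and
\[F=G(y)+u^{\mathsf T}A(y)u,\]
where $A$ is a symmetric $2\times2$ matrix of linear forms. As no node has type $(1,1)$, the cubic $Y=\{G=0\}\subset\PP^{n-1}$ is smooth. At a singular point on $\Lambda_0$, the quadratic part of the equation of $X$ would be divisible by a linear form in $u$. So there is no node on $\Lambda_0$, and $g$ fixes no node. Equivalently, the linear form $u^{\mathsf T}Au$ is nonzero for each $u\neq0$. Hence the entries of $A$ span a space of dimension at least two, and $\det A\neq0$.

We claim that a general hyperplane $\Lambda\supset\Lambda_0$ is transverse to $X$. Such hyperplanes form a $\PP^{n-1}$. A point of tangency satisfies $A(y)u=0$ and $G(y)=0$, so it is enough to show that these equations define a set of dimension at most $n-2$. The variety $Y$ is irreducible of dimension $n-2$, and $Y\cap\{\det A=0\}$ has dimension $n-3$. The set $Y\cap\{A=0\}$ has dimension at most $n-4$. Otherwise $X$ would contain a linear space of codimension two in $P$, contrary to Lemma \ref{bezout}(iii). Over these loci the solutions $u$ form affine spaces whose dimension is the corank of $A(y)$, and the claim follows.

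A general $\Lambda=\{\lambda(y)=0\}$ also misses $\Sigma$ and is transverse to $Y$. Since $\delta=2^n$, Lemma \ref{c1} gives $\Ho^*_c(\widetilde U,\LL)=0$. On the other hand, $g$ preserves $F/\lambda^3$, so it lifts to an involution of the double cover fixing $\sqrt{F/\lambda^3}$. The fixed locus of $g$ in $\widetilde U$ is $\PP^{n-1}\setminus(Y\cup\Lambda)$, and the fixed locus of the lift is its full preimage. So the Lefschetz number of $g$ on $\Ho^*_c(\widetilde U,\LL)$ is
\[\chi\bigl(\PP^{n-1}\setminus(Y\cup\Lambda)\bigr)=-a_n-a_{n-1}=-2^{n-1}\neq0.\]
This is a contradiction.
\end{proof}

\begin{prop}\label{cayley}
In every characteristic, a cubic surface with four nodes has $\Aut_L(X)=S_4$ and $K\cong(\Z/2\Z)^2$.
\end{prop}

\begin{proof}
By Lemma \ref{bezout}(i) the nodes are not coplanar, so we may take them to be the coordinate points. Then $F$ is a combination of the four squarefree monomials, and all coefficients are nonzero because the tangent cones are smooth. After rescaling, $F$ is the elementary symmetric polynomial $\sigma_3(x_0,\ldots,x_3)$. A diagonal matrix preserving $X$ is scalar, so $\Aut_L(X)=S_4$.

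The minimal resolution has $b_2=7$, so $\Ho^2(X)$ has dimension three. The three lines $x_i+x_j=x_r+x_s=0$, where $\{i,j,r,s\}=\{0,1,2,3\}$, lie in the smooth locus of $X$. They have self-intersection $-1$ and meet pairwise once, so their classes form a basis of $\Ho^2(X)$. Thus $K$ is the kernel of $S_4\to S_3$.
\end{proof}

\begin{prop}\label{chartwo}
The assertions of Theorem \ref{main}(iii) hold.
\end{prop}

\begin{proof}
Write $f=f_3+f_2+f_1+f_0$ as a sum of homogeneous parts, so that
\[F=w^2z+f_3+zf_2+z^2f_1+z^3f_0.\]
Suppose that $\nabla f_3(y)=0$ for some $y\neq0$. Then the point with $z=0$ and $w^2=f_2(y)$ is singular on $X$, and the quadratic part of the local equation does not involve the $w$-direction. Such a point is not a node. So $Y=\{f_3=0\}\subset\PP^{n-1}$ is smooth, and $f$ has $2^n$ critical points counted with multiplicity. The singular points of $X$ are the points above them. They are nodes exactly when the critical points are nondegenerate. Hence $\delta=2^n$.

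The partial derivatives of $F$ span a space of dimension at least $n+1$. So $o=\{y=z=0\}$ is the only point along which the derivative of $F$ vanishes identically. Thus $\Aut_L(X)$ preserves $o$ and the tangent hyperplane $\{z=0\}$ at $o$. It acts on $\A^n$ by affine transformations of $y$, and this action is faithful because the projection $X\setminus\{z=0\}\to\A^n$ is a universal homeomorphism.

For the same reason $X\setminus\{z=0\}$ has no cohomology with compact support in degrees $n$ and $n+1$. As $X\cap\{z=0\}$ is the cone over $Y$, we obtain equivariant isomorphisms
\[\Ho^n(X)\cong\Ho^n(X\cap\{z=0\})\cong\Ho^{n-2}(Y).\]
A projective transformation that preserves $Y$ and acts trivially on $\Ho^{n-2}(Y)$ is the identity. For $n\geq4$ this is the smooth case, and for $n=2$ the scheme $Y$ consists of three points of $\PP^1$. So $K$ consists of the linear automorphisms of $X$ that induce a map $y\mapsto\alpha y+b$ with $\alpha\in k^*$.

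For such an automorphism, $f(\alpha y+b)-\alpha^3f(y)$ is the square of a polynomial of degree at most one. If $\alpha\neq1$, move the origin so that $b=0$. Then $(\alpha^2-\alpha^3)\,df_2=0$ and $(\alpha-\alpha^3)f_1=0$. Both scalars are nonzero in characteristic two. So $df=df_3$, and the origin is a degenerate critical point. Therefore $\alpha=1$, and translation by $b$ preserves $df$.

Conversely, if translation by $b$ preserves $df$, then $f(y+b)-f(y)=\lambda(y)^2$ with $\deg\lambda\leq1$. The map $(w,y)\mapsto(w+\lambda(y),y+b)$ then belongs to $K$. These translations act freely on the $2^n$ critical points, so $K\cong(\Z/2\Z)^r$ with $r\leq n$.

Finally, take
\[f=\sum_{i=1}^{n/2}\bigl(y_{2i-1}^3+y_{2i}^3+y_{2i-1}y_{2i}\bigr).\]
Its cubic part is smooth, and its partial derivatives are additive polynomials with $2^n$ distinct common zeros. So $X$ is nodal, and translation by any critical point preserves $df$. Here $r=n$.
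\end{proof}

\section{Points of Higher Multiplicity}

\begin{prop}\label{higher}
If $X$ has a point of multiplicity at least three, then $K$ is trivial.
\end{prop}

\begin{proof}
Here $e\geq3$. Let $x$ be any point with $\mu_x\geq3$, and let $g\in K$. By Proposition \ref{fixed}, $g$ fixes $x$ and acts trivially on $\Ho^{n-1}(Q_x)$. Apply the smooth case to $Q_x$, or \cite[Theorem 1.13]{DM} if $Q_x$ is a curve of genus at least two. We find that one of the following holds:
\begin{itemize}
\item[(a)] $g$ acts trivially on $\PP(V/x)$;
\item[(b)] $n=2$, $\mu_x=3$, and $g$ acts on the plane cubic $Q_x$ by a nontrivial translation. This translation has order three, since it preserves $\OO(1)$.
\end{itemize}

Suppose first that (a) holds for some $x$ and some nontrivial $g\in K$. Then $g-\zeta$ has image $x$ for a scalar $\zeta$. If $y\neq x$ had $\mu_y\geq3$, then $g$ would act nontrivially on $\PP(V/y)$ while fixing a hyperplane pointwise. This is incompatible with both (a) and (b). So all singular points other than $x$ are nodes.

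There are two indices. The first is $j=(\zeta,1)$, with $m_j=N-1$. The second, $j'$, has $V_{j'}=x$ and is the type of $x$, so $\tau_{j'}=0$. With $\mu=\mu_x$, inequality \eqref{ineq} becomes
\[e^{n+1}=a_N+a_{N-1}\leq(\mu-1)^{n+1}+\delta+\delta_j.\]
Lemma \ref{bezout} gives $2\delta\leq de^n-\mu(\mu-1)^n$ and $2\delta_j\leq de^{n-1}$. Since $\mu\leq e$, we get
\[2e^{n+1}\leq(\mu-2)(\mu-1)^n+d^2e^{n-1}<\bigl((e-2)(e-1)+(e+1)^2\bigr)e^{n-1}.\]
The last bracket equals $2e^2-e+3\leq2e^2$, a contradiction.

So if $g\in K$ is nontrivial, then (b) holds for every $x$ with $\mu_x\geq3$. Moreover $g$ has order three in $K$, because $g^3$ satisfies (a). As $\dim V=4$, it follows that $g$ has an eigenspace of dimension at least two, also when $p=3$. On the other hand $g$ has no fixed point on $Q_x$, so its eigenspaces in $V/x$ are lines. Hence all $m_j$ are at most two, and all triple points of $X$ lie on one line.

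Let $s$ be the number of triple points. Either $F$ or one of its partial derivatives is nonzero on that line, so $s\leq\max(d/3,e/2)=e/2$. We have $\tau_j\leq0$ if $m_j=1$ and $\tau_j\leq e-1$ if $m_j=2$. So \eqref{ineq} gives
\begin{equation}\label{triple}
8s+\delta\geq a_4-2(e-1)=(e-1)(e^2-1).
\end{equation}
Lemma \ref{bezout} gives $12s+2\delta\leq de^2$, so $8s+\delta\leq\frac12de^2+e$. Together with \eqref{triple} this yields $e^3-3e^2-4e+2\leq0$, which is false for $e\geq4$.

If $e=3$, then $s=1$, and \eqref{triple} gives $\delta\geq8$. Write $F=x_0G_3+G_4$, where $G_3$ defines the smooth cubic $Q_x$. Projection from $x$ maps the nodes injectively to points where the plane curves $G_3=0$ and $G_4=0$ meet non-transversally. Hence $\delta\leq6$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ is nontrivial. Then $X$ is nodal by Proposition \ref{higher}. By Propositions \ref{odd} and \ref{even}, $n$ is even and $d\leq4$. If $d=4$, we are in case (ii) by Proposition \ref{quartic}. If $d=3$, then $\delta=2^n$ by Lemma \ref{c3}. For $p\neq2$ we are in case (i) by Proposition \ref{cubicodd}, and for $p=2$ we are in case (iii) by Lemma \ref{c2}. The kernels are computed in Propositions \ref{quartic}, \ref{cayley} and \ref{chartwo}.
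\end{proof}

\section{Fano Varieties and Non-Ordinary Singularities}

\begin{proof}[Proof of Corollary \ref{fano}]
For $p\neq3$ and a cubic of dimension at least three with isolated singularities, every projective automorphism of $\Fa(X)$ is induced by a linear automorphism of $X$. This is \cite[Proposition 4]{Ch}, which rests on \cite[1.16]{AK}. Let $I$ be the universal line, with projections $\pi_1:I\to\Fa(X)$ and $\pi_2:I\to X$. By Lemma \ref{linear}, $\Ho^n(X)$ is spanned by $\Ho^n_0=\ker(\,\cdot\cup H)$ together with $H^{n/2}$ when $n$ is even. By Theorem \ref{main}, it is therefore enough to show that the equivariant map
\[\pi_{1*}\pi_2^*:\Ho^n_0\longrightarrow\Ho^{n-2}(\Fa(X))\]
is injective.

Suppose that $X$ is smooth. Then $I$ is smooth and $\pi_2$ is surjective, so $\pi_2^*$ is injective. If $\alpha\in\Ho^n_0$ and $\pi_{1*}\pi_2^*\alpha=0$, the projective bundle formula gives $\pi_2^*\alpha=\pi_1^*\beta$ with $\beta=\pi_{1*}\pi_2^*(\alpha\cup H)=0$. So $\alpha=0$.

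If $X$ is nodal, choose a smoothing over $k[[t]]$. The vanishing cycles lie in degree $n$, so the specialization map from $\Ho^n(X)$ to the cohomology of the geometric generic fibre is injective. It commutes with $\cup H$ and with $\pi_{1*}\pi_2^*$. The assertion follows from the case just treated.
\end{proof}

For a smooth cubic threefold, the Pl\"ucker embedding of $\Fa(X)$ is given by the complete canonical system \cite[\S1]{AK}. So every automorphism of $\Fa(X)$ is linear, as stated in the introduction.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $X\subset\PP^{n+1}_\C$ be defined by
\[F=\sigma_3(x_0,x_1,x_2,x_3)+y_1^3+\cdots+y_{n-2}^3.\]
Its singular points are the four nodes of the Cayley cubic $X\cap\{y=0\}$. Each has local equation $u_1^2+u_2^2+u_3^2+\sum y_i^3=0$ and Milnor number $2^{n-2}$. The eigenvalues of the monodromy are negatives of cube roots of unity, so $1$ is not among them. Hence $X$ is a rational homology manifold \cite[\S\S8--9]{Mil}, and in degrees $i\neq n$ its cohomology comes from $P$. Define $T$ as in Section 3. The usual formula for the Euler characteristic in terms of Milnor numbers gives
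\[T(1)=a_N-4\cdot2^{n-2}=a_{N-2}.\]

Let $g$ exchange $x_0$ with $x_1$ and $x_2$ with $x_3$. Its $(-1)$-eigenspace is a line contained in $X$. Its $(+1)$-eigenspace has dimension $N-2$, and it meets $X$ in the smooth cubic $2x_0x_2(x_0+x_2)+\sum y_i^3=0$. The topological Lefschetz formula gives $T(g)=a_{N-2}=T(1)$. So the trace of $g$ on $\Ho^n(X)$ equals the dimension of that space, and $g$ acts trivially.

It remains to show that $\Aut(X)=\Aut_L(X)$ is finite. Consider a relation
\[\sum_i\lambda_i\,\partial_i\sigma_3+\sum_j\lambda'_j\,y_j^2=0\]
with linear coefficients. The terms of degree at least two in $y$ give $\lambda'_j=0$. The terms of degree one in $y$ show that the $\lambda_i$ involve only $x$, since the $\partial_i\sigma_3$ are linearly independent. The $\lambda_i$ then define a vector field on the Cayley cubic, and they vanish by Proposition \ref{cayley}. So the Lie algebra of $\Aut_L(X)$ is zero.
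\end{proof}

\end{document}
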